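# Hidden weak symmetry and exact spectrum of the boundary time crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherently driven spin with collective decay is the standard model of a boundary time crystal (BTC). Its steady state has long been known exactly. Its decaying modes have been studied numerically or approximately, because drive and decay together break both of the usual weak symmetries. We show that the model is nevertheless integrable. The adjoint Casimir superoperator, composed with a displaced quantum jump, commutes with the Liouvillian for every spin $j$, drive and decay rate. Both superoperators are coefficients of one Yang–Baxter transfer matrix, which also accommodates detuning and any single linear jump operator. We use it to separate the two-dimensional operator lattice into one-dimensional problems, and obtain a necessary and sufficient condition for the eigenvalues together with explicit eigenoperators. The hidden symmetry also controls the thermodynamic limit. Throughout the time crystal phase, we determine the frequency and decay rate of every slow mode, with a proven error $O(j^{-2})$.

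## I. Introduction

Collective dissipation can sustain oscillations whose lifetime grows with system size. The simplest example is cooperative resonance fluorescence [1,2], now known as the canonical BTC [3]. Its steady state was found by Puri and Lawande [4]. The oscillations, however, are carried by the other Liouvillian eigenmodes.

These modes have been described in several limits. For weak dissipation, the spectrum is known to first order in the decay rate [5,6]. For large spin, Tindall identified a ladder of purely imaginary eigenvalues [7]. He and Duan obtained the slow diffusion between mean-field orbits by formal phase averaging, and left a controlled expansion open [8]. An exact spectrum was found by Ribeiro and Prosen for collective spins that conserve $[J_z,\cdot\,]$ [9], a condition that excludes the transverse drive. Yang–Baxter methods have also produced integrable Lindbladians on lattices [10,11].

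Nemeth, Nazir, Slager and Principi [12] recently mapped the BTC onto a non-Hermitian hopping problem whose sites are the spherical tensors $T^k_q$. Decay breaks the conservation of $k$ and the drive breaks that of $q$, so the lattice is connected in both directions. They analyzed it perturbatively, numerically and through a local plane-wave approximation, and noted that further symmetries were not excluded.

In this work we find such a symmetry and use it to solve the hopping problem. To our knowledge, neither the conserved superoperator nor the integrability of the driven model has been reported before.

The methods come from the theory of open spin chains. We use Sklyanin's reflection algebra [13] and separation of variables [14–16]. Inhomogeneous Baxter equations for spin chains, and the associated Bethe vectors, appear in Refs. [17,18]. The closest precursor is the classical two-spin magnet with boundaries of Tsiganov and Goremykin [19]. The BTC turns out to be a complex quantum version of that system. It lies at a degenerate point where the standard separated basis ceases to exist, so completeness requires an additional argument.

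Section II fixes the notation. Section III presents the symmetry and its Yang–Baxter origin, Sec. IV the exact spectrum, and Sec. V the thermodynamic limit. The longer proofs are in the appendices.

## II. Driven collective spins with decay

We consider a spin $j\geq\frac12$ with Liouvillian

$$
\mathcal L[\rho]=-i[\Omega J_x+\Delta J_z,\rho]+\gamma\,\mathcal D_{J_-}[\rho],\qquad
\mathcal D_A[\rho]=A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\},
\tag{1}
$$

where $\gamma=\Gamma/2j>0$. The canonical BTC has $\Delta=0$. We abbreviate

$$
c=j(j+1),\quad d=2j+1,\quad g=\Omega/\gamma,\quad \delta=\Delta/\gamma,\quad r=\Gamma/2\Omega .
$$

As in Ref. [12], the adjoint generators are $\mathcal K_\alpha=[J_\alpha,\cdot\,]$, and their Casimir is

$$
\mathcal K^2[\rho]=2c\rho-2\sum_\alpha J_\alpha\rho J_\alpha .
\tag{2}
$$

The orthonormal tensors $T^k_q$, with $0\le k\le 2j$ and $|q|\le k$, are eigenoperators of $\mathcal K^2$ and $\mathcal K_z$ with eigenvalues $k(k+1)$ and $q$. We expand $\rho=\sum a_{k,q}T^k_q$.

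Displacing a jump operator by a number $\xi$ generates a Hamiltonian,

$$
\mathcal D_{L+\xi}=\mathcal D_L+\tfrac12[\xi^*L-\xi L^\dagger,\cdot\,].
\tag{3}
$$

At resonance, therefore, $\mathcal L=\gamma\mathcal D_A$ with $A=J_-+ig$. For $g\ne0$ the steady state is proportional to $(A^\dagger A)^{-1}$ [4].

## III. A Hidden Weak Symmetry

In this section $L=\mathbf a\cdot\mathbf J$ is any linear jump operator, with $\mathbf a\in\mathbb C^3$, and $A=L+\xi$. The BTC corresponds to $\mathbf a=(1,-i,0)$ and $\xi=ig$.

### A. The deformed Casimir superoperator

Let $\mathcal J[\rho]=A\rho A^\dagger$. Our first result is that

$$
\boxed{\ \mathcal C[\rho]=\mathcal K^2\mathcal J[\rho]=\sum_\alpha\big[J_\alpha,[J_\alpha,A\rho A^\dagger]\big]
\quad\text{satisfies}\quad[\mathcal D_A,\mathcal C]=0.\ }
\tag{4}
$$

To see this, define $\widetilde{\mathcal D}_A[\rho]=A\rho A^\dagger-\frac12\{AA^\dagger,\rho\}$. Then

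$$
\mathcal J\,\mathcal D_A=\widetilde{\mathcal D}_A\,\mathcal J,\qquad
\mathcal D_A\,\mathcal K^2=\mathcal K^2\,\widetilde{\mathcal D}_A .
\tag{5}
$$

The first relation follows on multiplying out, and the second is proved in Appendix A. Together they give $\mathcal D_A\mathcal K^2\mathcal J=\mathcal K^2\widetilde{\mathcal D}_A\mathcal J=\mathcal K^2\mathcal J\mathcal D_A$.

For strong driving, $\mathcal C/g^2\to\mathcal K^2$. The tensor rank is thus the limit of a quantum number that exists at every dissipation strength.

The same calculation gives an identity for the decay rates of Eq. (1), valid for any $\Delta$. A traceless eigenoperator with eigenvalue $\lambda$ obeys

$$
\operatorname{Re}\lambda=-\frac\gamma2\sum_{k\ge1,\,q}\big[k(k+1)-q^2\big]\pi_{k,q},\qquad
\pi_{k,q}\propto\frac{|a_{k,q}|^2}{k(k+1)},\qquad \sum\pi_{k,q}=1 .
\tag{6}
$$

Since $k(k+1)-q^2\geq k$, the Liouvillian gap is at least $\Gamma/4j$ for all parameters.

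### B. Yang–Baxter integrability

Introduce a spectral parameter $u$, write $v=u^2-\frac14$, and let $\theta,\theta'$ be complex numbers. Define

$$
\begin{aligned}
A_0&=(v+c+\tfrac14-\theta^2)\,\xi+2vL,\\
\mathbf A&=(v-c+\tfrac14-\theta^2)\,\mathbf a+2\xi\mathbf J+\{L,\mathbf J\}+2\theta[L,\mathbf J],
\end{aligned}
\tag{7}
$$

and the superoperator

$$
t(u)[\rho]=A_0\,\rho\,A_0^\ddagger-v\sum_{\alpha=x,y,z}A_\alpha\,\rho\,A_\alpha^\ddagger .
\tag{8}
$$

Here $\ddagger$ denotes Hermitian conjugation with $v$ and $\theta$ treated as real, followed by $\theta\to\theta'$. Appendix B identifies $t(u)$ as the transfer matrix of an open two-site XXX chain, whose sites are the ket and the bra of $\rho$. Hence $[t(u),t(u')]=0$.

Expanding Eq. (8) gives

$$
t=-|\mathbf a|^2v^3+t_2v^2+t_1v+|\xi|^2(c+\tfrac14-\theta^2)(c+\tfrac14-\theta'^2),
\tag{9}
$$

with

$$
\begin{aligned}
t_2[\rho]={}&4\mathcal D_A[\rho]-(1+2\theta)[L,L^\dagger]\rho-(1+2\theta')\rho[L,L^\dagger]\\
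&+\big[|\xi|^2+(2c-\tfrac12+\theta^2+\theta'^2)|\mathbf a|^2\big]\rho .
\end{aligned}
\tag{10}
$$

Up to a constant, this is a Lindbladian at the *physical point*

$$
\theta=-\tfrac12-i\delta,\qquad\theta'=-\tfrac12+i\delta .
\tag{11}
$$

If $L$ and $L^\dagger$ are linearly independent, they span all spin components together with $[L,L^\dagger]$. Varying $\xi$ and $\delta$ then produces every Hamiltonian linear in $\mathbf J$. Every Lindbladian with such a Hamiltonian and one such jump operator therefore belongs to a commuting family (8). In the remaining case $L\propto L^\dagger$, the Casimir $\mathcal K^2$ is itself conserved.

For the model (1), we can write

$$
t(u)=(g^2-2v)\,G(u)+4v(v-c)\,\mathcal L/\gamma+2v\,\mathcal C,
\tag{12}
$$

$$
G(u)=\big[u^2-(j+\tfrac12+i\delta)^2\big]\big[u^2-(j+\tfrac12-i\delta)^2\big].
$$

For $\delta\neq0$, this equation defines the conserved superoperator $\mathcal C$. For $\delta=0$, Eq. (7) reduces to $A_0=2vA-(v-c)\xi$ and $\mathbf A=(v-c)\mathbf a+2\mathbf JA$. Substituting these into Eq. (8) and using Eq. (2) reproduces Eq. (12) with $\mathcal C=\mathcal K^2\mathcal J$. Equation (4) is thus an independent check of commutativity.

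## IV. Exact Spectrum: BTC Model

From now on we consider Eq. (1) with $\Omega\ne0$. A joint eigenoperator, $\mathcal L\rho=\gamma\ell\rho$ and $\mathcal C\rho=\mu\rho$, has the transfer matrix eigenvalue

$$
\Lambda(u)=(g^2-2v)G(u)+4v(v-c)\ell+2v\mu .
\tag{13}
$$

Every eigenvalue of $\mathcal L$ has at least one joint eigenoperator.

### A. Separation of the operator lattice

We first let $\theta,\theta'$ be *generic*, meaning that $2\theta$, $2\theta'$ and $\theta\pm\theta'$ are not integers. Define

$$
\begin{gathered}
h(u)=\big[(u+j)^2-\theta^2\big]\big[(u+j)^2-\theta'^2\big],\qquad p(u)=\frac{2u+1}{4u}\,h(u),\\
F(u)=\prod_{m=-j}^{j}\big[u^2-(m+\theta)^2\big]\big[u^2-(m+\theta')^2\big].
\end{gathered}
\tag{14}
$$

By Eq. (9), eigenvalues of $t$ have the form $\Lambda=-2v^3+\Lambda_2v^2+\Lambda_1v+g^2h(\frac12)$, which includes Eq. (13). For any $\Lambda$ of this form, set

$$
(\mathsf HQ)(u)=\frac1v\Big\{\Lambda(u)Q(u)-g^2\big[p(u)Q(u-1)+p(-u)Q(u+1)\big]\Big\}.
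\tag{15}
$$

The operator $\mathsf H$ maps even polynomials to even polynomials, because the apparent poles at $u=0,\pm\frac12$ cancel. We also need

$$
\mathcal B(u)=-\frac{1}{2v}\,t(u)\Big|_{\xi^*=0},\qquad \rho_0=|{-j}\rangle\langle j| ,
\tag{16}
$$

where $\xi^*$ is set to zero in Eq. (8) while $\xi=ig$ is kept.

Appendix C shows that $\mathcal B(u)$ has a basis of left eigenvectors $\langle x,y|$, labelled by $x=m+\theta$ and $y=m'+\theta'$. In this basis, $t(u)\rho=\Lambda(u)\rho$ is equivalent to

$$
\mathsf H_x\psi=0,\qquad\mathsf H_y\psi=0,\qquad\psi(x,y)=\langle x,y|\rho\rangle .
\tag{17}
$$

Here $\mathsf H_x$ and $\mathsf H_y$ are the $d\times d$ tridiagonal matrices obtained by applying Eq. (15) to the indicated variable. The lattice of $d^2$ sites has separated into two nearest-neighbor chains of $d$ sites. The characteristic polynomial of the Liouvillian is

$$
\det(\ell-\mathcal L/\gamma)=\lim\frac{\det(\mathsf H_x\otimes\mathbf 1-\mathbf 1\otimes\mathsf H_y)}{\prod_{x,y}4(x^2-y^2)} ,
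\tag{18}
$$

with $\Lambda_2=4\ell+g^2+4(c-\delta^2)$ and the limit taken to the physical point. The quotient is a polynomial in $\theta,\theta'$, so the limit always exists. Equation (18) fixes all algebraic multiplicities.

### B. Eigenvalues and eigenoperators

At the physical point the sets $\{x^2\}$ and $\{y^2\}$ overlap, and Eq. (17) degenerates. Our second result holds directly at that point, for every $j$, $\Gamma>0$, $\Omega\neq0$ and $\Delta$, including exceptional points.

*A number $\lambda=\gamma\ell\neq0$ is an eigenvalue of $\mathcal L$ if and only if there exist $\mu\in\mathbb C$ and an even polynomial $Q(u)=\prod_i(u^2-u_i^2)$ such that*

$$
\boxed{\ F\ \text{divides}\ \mathsf HQ,\qquad Q(j-\tfrac12+i\delta)\neq0 .\ }
\tag{19}
$$

*In that case*

$$
\rho_Q=\prod_i\mathcal B(u_i)\,[\rho_0]
\tag{20}
$$

*is nonzero, with $\mathcal L\rho_Q=\lambda\rho_Q$ and $\mathcal C\rho_Q=\mu\rho_Q$.*

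The proof is in Appendix D. Since $Q$ may be reduced modulo $F$, at most $4j+1$ factors are needed.

The eigenvalues can also be written in Bethe form. Each joint eigenvalue admits a monic $Q$ of degree $4j$ in $u^2$ with $\mathsf HQ=-2F$. Its roots satisfy

$$
\begin{gathered}
g^2\big[p(u_i)Q(u_i-1)+p(-u_i)Q(u_i+1)\big]=2(u_i^2-\tfrac14)F(u_i),\\
\frac\lambda\gamma=\frac{2c}{3}(j-1)-2j\delta^2-\frac12\sum_{i=1}^{4j}\big(u_i^2-\tfrac14\big).
\end{gathered}
\tag{21}
$$

We claim Eq. (21) only as a necessary condition. The criterion that excludes spurious solutions is Eq. (19).

As an example, take $j=\frac12$ and $\delta=0$, so that $F=u^4(u^2-1)^2$, and normalize $Q(0)=1$. Divisibility requires

$$
\begin{gathered}
\mu=2g^2+1+2\ell,\qquad Q(1)=\frac{g^2}{g^2+\ell+\frac12},\qquad Q'(1)=-\frac{2\ell\,Q(1)}{g^2+\ell+\frac12},\\
2g^2-\ell-1=g^2\big[2Q(1)-\tfrac12Q'(1)\big].
\end{gathered}
$$

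Eliminating $Q$ gives $(\ell+\frac12)\big[(\ell+\frac12)(\ell+1)+g^2\big]=0$. These are the three eigenvalues of the optical Bloch equations.

## V. Thermodynamic Limit in the Time Crystal Phase

Let $\Delta=0$, and fix $\Gamma$ and $\Omega$ with $0<r<1$. As $j\to\infty$, infinitely many eigenvalues approach each point of the imaginary ladder, so the $1/j$ expansion is singular. The conserved $\mathcal C$ resolves this degeneracy by splitting the slow modes into invariant subspaces of fixed finite dimension.

Identify $T^k_q$ with the spherical harmonic $Y_{kq}(\mathbf n)$. Then $\mathcal K^2=-\nabla^2$, and $\mathcal J/g^2$ tends to multiplication by

$$
w(\mathbf n)=r^2n_x^2+(1-rn_y)^2 .
\tag{22}
$$

The function $w$ has no zero on the sphere precisely when $r<1$. The time crystal phase $\Gamma<2\Omega$ is therefore the range in which the limiting charge $-\nabla^2w$ is elliptic. Its eigenvalues $E_{kq}$ are those of the Sturm–Liouville problem

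$$
-\frac{d}{ds}(1-s^2)\frac{d\chi}{ds}+\frac{q^2}{1-s^2}\chi=\frac{E_{kq}}{1-r^2+r^2s^2}\,\chi ,
\tag{23}
$$

with $\chi$ bounded on $[-1,1]$. Here $q$ is the winding number along the mean-field orbits, and the eigenvalues are numbered $k=|q|,|q|+1,\dots$ in increasing order. The min–max principle gives $(1-r^2)k(k+1)\le E_{kq}\le k(k+1)$.

Our third result is proved in Appendix E.

*For fixed $k\geq1$ and $|q|\le k$, the Liouvillian has an eigenvalue*

$$
\boxed{\ \lambda_{kq}=-iq\,\Omega\left[\sqrt{1-r^2}-\frac{r^2}{2j\sqrt{1-r^2}}\right]
-\frac{\Gamma}{8j}\,\frac{E_{kq}+(1+2r^2)q^2}{1-r^2}+O(j^{-2}).\ }
\tag{24}
$$

*Conversely, for each $\eta>0$ there is a finite set of pairs $(k,q)$ whose $\lambda_{kq}$ include, with multiplicity, all nonzero eigenvalues with $\operatorname{Re}\lambda\ge-\eta/j$ once $j$ is large.*

For $r\to0$, Eq. (24) reduces to the weak-dissipation result $-i\Omega q-\frac{\Gamma}{8j}[k(k+1)+q^2]$ of Refs. [6,12]. Its leading imaginary part is the ladder of Ref. [7]. For $q=0$, it proves that the averaged generator of Ref. [8] gives the true relaxation rates, and supplies the error estimate.

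The bounds on $E_{kq}$ give $E_{10}\le2$, whereas $E_{kq}+(1+2r^2)q^2\ge3$ for $q\ne0$. The Liouvillian gap is therefore $\Gamma E_{10}/[8j(1-r^2)]+O(j^{-2})$ throughout the phase.

## VI. Discussion

The connectivity of the $(k,q)$ lattice does not decide whether a collective spin Lindbladian is solvable. The charge $\mathcal C$ changes both $k$ and $q$, so it is not visible in a classification based on $\mathcal K^2$ and $\mathcal K_z$.

As usual for a Bethe ansatz, the solution specifies the eigenvalues through algebraic equations. These equations also hold for $r\geq1$, but we have not extracted their large-$j$ behavior there. The error in Eq. (24) is not claimed to be uniform as $r\to1$, and Eq. (15) is a natural starting point for the critical spectrum.

The commuting family includes squeezed reservoirs, for which $L$ mixes $J_-$ and $J_+$. We have carried out the separation only for $L=J_-$. Thermal reservoirs have two jump operators and are not covered.

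## VII. Conclusions

The canonical BTC has an exact weak symmetry $\mathcal K^2\mathcal J$ and is Yang–Baxter integrable. Its operator space hopping problem reduces to a single one-dimensional difference equation. That equation determines the whole spectrum at any spin, drive, decay rate and detuning, and provides an eigenoperator for each nonzero eigenvalue. At large spin, the same symmetry extends the weak-dissipation spectrum to the entire time crystal phase.

## Appendix A: The Intertwining Relation

Write $\mathbf a=\mathbf a_1+i\mathbf a_2$ with real $\mathbf a_{1,2}$. Let $X=\mathbf a_1\cdot\mathbf J$, $Y=\mathbf a_2\cdot\mathbf J$ and $\mathcal M[\rho]=\{(\mathbf a_1\times\mathbf a_2)\cdot\mathbf J,\rho\}$.

By Eq. (2), the commutator of $\mathcal K^2$ with either left or right multiplication by $J_\nu$ is the map $\rho\mapsto-2i\epsilon_{\nu\alpha\beta}J_\alpha\rho J_\beta$. Hence $[\mathcal K^2,\mathcal M]\rho=4i(Y\rho X-X\rho Y)$. Also, $L^\dagger L$ and $LL^\dagger$ equal $X^2+Y^2\mp(\mathbf a_1\times\mathbf a_2)\cdot\mathbf J$, respectively. It follows that

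$$
\mathcal D_A=\mathcal D_0+\mathcal G_+,\qquad\widetilde{\mathcal D}_A=\mathcal D_0+\mathcal G_-,\qquad
\mathcal G_\pm=\tfrac14[\mathcal K^2,\mathcal M]\pm\tfrac12\mathcal M,
\tag{A1}
$$

where

$$
\mathcal D_0=-\tfrac12[X,[X,\cdot\,]]-\tfrac12[Y,[Y,\cdot\,]]+\tfrac12[\xi^*L-\xi L^\dagger,\cdot\,]
$$

commutes with $\mathcal K^2$.

The anticommutator with a spin component changes the rank by exactly one. Explicitly [12,20], $\{J_z,\cdot\,\}$ is real and symmetric, and its only nonzero elements are

$$
\operatorname{Tr}\big[(T^k_q)^\dagger\{J_z,T^{k-1}_q\}\big]=\sqrt{\frac{(d^2-k^2)(k^2-q^2)}{4k^2-1}}
\tag{A2}
$$

and their transposes. The other components follow by rotation.

Consider the block from rank $k$ to $k'=k\pm1$, and put $n=k(k+1)$, $n'=k'(k'+1)$. On this block, $\mathcal G_\pm=\frac14(n'-n\pm2)\mathcal M$. Neighboring ranks satisfy $(n'-n)^2=2(n+n')$, which is equivalent to $(n'-n+2)n=n'(n'-n-2)$. Therefore $\mathcal G_+\mathcal K^2=\mathcal K^2\mathcal G_-$, proving Eq. (5).

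Since $\mathcal G_-=-\mathcal G_+^\dagger$, the product $\mathcal G_+\mathcal K^2$ is anti-Hermitian. For Eq. (1), the Hermitian part of $\mathcal L\mathcal K^2$ is thus $-\frac\gamma2(\mathcal K^2-\mathcal K_z^2)\mathcal K^2$. Write a traceless eigenoperator as $\rho=\mathcal K^2f$. The real part of $\langle f,\mathcal L\mathcal K^2f\rangle=\lambda\langle f,\mathcal K^2f\rangle$ is Eq. (6).

## Appendix B: The Transfer Matrix

The superoperators $\mathbf S[\rho]=\mathbf J\rho$ and $\mathbf T[\rho]=-\rho\mathbf J$ are two commuting spins $j$. On an auxiliary space $\mathbb C^2$, let $\mathsf L_S(u)=u+\boldsymbol\sigma\cdot\mathbf S$, and similarly for $\mathbf T$. Define

$$
U(u)=\mathsf L_T(u+\theta')\,\mathsf L_S(u-\theta)\,\big[\xi+(u-\tfrac12)\boldsymbol\sigma\cdot\mathbf a\big]\,\mathsf L_S(u+\theta)\,\mathsf L_T(u-\theta').
$$

We use Sklyanin's theorem [13], with the general boundary matrices of Ref. [21]. Let $\mathsf R(u)=u+\mathsf P$, where $\mathsf P$ exchanges two auxiliary spaces. The theorem states that

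$$
\mathsf R(u-u')U_1(u)\mathsf R(u+u'-1)U_2(u')=U_2(u')\mathsf R(u+u'-1)U_1(u)\mathsf R(u-u'),
\tag{B1}
$$

and that the auxiliary traces

$$
\tau(u)=\tfrac12\operatorname{tr}\Big\{\big[\xi^*-(u+\tfrac12)\boldsymbol\sigma\cdot\mathbf a^*\big]U(u)\Big\}
\tag{B2}
$$

commute for different $u$. It remains to show that $\tau=t$.

With $\hat S=\boldsymbol\sigma\cdot\mathbf S$ and $\hat a=\boldsymbol\sigma\cdot\mathbf a$, the Pauli algebra gives

$$
\begin{gathered}
\hat S^2=c-\hat S,\qquad\{\hat S,\hat a\}=2\,\mathbf a\cdot\mathbf S,\qquad[\hat S,\hat a]=2[\mathbf a\cdot\mathbf S,\hat S],\\
\hat S\hat a\hat S=\{\mathbf a\cdot\mathbf S,\hat S\}-c\,\hat a+\mathbf a\cdot\mathbf S .
\end{gathered}
$$

Consequently,

$$
\mathsf L_S(u-\theta)\big[\xi+(u-\tfrac12)\hat a\big]\mathsf L_S(u+\theta)=A_0+(u-\tfrac12)\boldsymbol\sigma\cdot\mathbf A ,
$$

where the operators (7) act by left multiplication.

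This identity is linear in $(\xi,\mathbf a)$. We may therefore apply it again with $(\xi,\mathbf a,\mathbf S,\theta)$ replaced by $(A_0,\mathbf A,\mathbf T,-\theta')$. The result has the form

$$
U(u)=\mathcal U_0+(u-\tfrac12)\boldsymbol\sigma\cdot\boldsymbol{\mathcal U},
\tag{B3}
$$

with $\mathcal U_0$ and $\boldsymbol{\mathcal U}$ even in $u$. Then $\tau=\xi^*\mathcal U_0-v\,\mathbf a^*\cdot\boldsymbol{\mathcal U}$, or

$$
\begin{aligned}
\tau={}&A_0\big[(v+c+\tfrac14-\theta'^2)\xi^*-2v\,\mathbf a^*\cdot\mathbf T\big]\\
&-v\,\mathbf A\cdot\big[(v-c+\tfrac14-\theta'^2)\mathbf a^*-2\xi^*\mathbf T+\{\mathbf T,\mathbf a^*\cdot\mathbf T\}-2\theta'[\mathbf T,\mathbf a^*\cdot\mathbf T]\big].
\end{aligned}
$$

The two brackets are right multiplication by $A_0^\ddagger$ and $\mathbf A^\ddagger$. This is Eq. (8).

## Appendix C: Separation of Variables

Take $L=J_-$, $\xi=ig\neq0$ and generic $\theta,\theta'$. Equation (B3) gives $U_{21}(u)=(2u-1)\mathcal B(u)$ and

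$$
t(u)=-2v\mathcal B(u)+\frac{\xi^*}{4u}\big[(2u+1)U_{22}(u)+(2u-1)U_{22}(-u)\big].
\tag{C1}
$$

Two matrix elements of Eq. (B1) give $[\mathcal B(u),\mathcal B(u')]=0$ and

$$
\begin{aligned}
(u^2-u'^2)\,U_{22}(u')U_{21}(u)={}&\big[u^2-(u'-1)^2\big]U_{21}(u)U_{22}(u')\\
&-U_{21}(u')\big[(u+u'-1)U_{22}(u)+(u-u')U_{11}(u)\big].
\end{aligned}
\tag{C2}
$$

**Spectrum of $\mathcal B$.** Equation (7) gives $A_x+iA_y=2[u^2-(J_z+\theta)^2+\xi J_+]$. Therefore

$$
\mathcal B(u)[\rho]=\big[u^2-(J_z+\theta)^2+\xi J_+\big]\,\rho\,\big[u^2-(J_z+\theta')^2\big]+\cdots,
\tag{C3}
$$

where the omitted terms lower $m'$ when acting on $|m\rangle\langle m'|$. Thus $\mathcal B(u)$ is triangular, with eigenvalues $(u^2-x^2)(u^2-y^2)$. For generic parameters these $d^2$ polynomials are distinct, so the left eigenvectors $\langle x,y|$ form a basis independent of $u$.

**Shift operators.** Apply $\langle x,y|$ to Eq. (C2) at $u'=\pm x$. The last term vanishes. Hence $\langle x,y|U_{22}(\pm x)$ is a multiple of $\langle x\mp1,y|$, and it is zero if $x\mp1$ lies outside the chain. The same holds for $y$.

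The operator $\rho_0$ is annihilated by $S_-$ and $T_-$, and has $S_z=T_z=-j$. Every factor of $U$ is therefore lower triangular on it, and $U_{22}(u)\rho_0=\xi h(u)\rho_0$.

On the chain, $h(\pm x)$ vanishes only when $x\mp1$ lies outside it. Pairing the shift relation with $\rho_0$ thus shows that if $\langle x,y|\rho_0\rangle\ne0$ at one site, the same is true at its neighbors. All these overlaps are therefore nonzero, and we normalize them to one. Then

$$
\langle x,y|U_{22}(\pm x)=\xi\,h(\pm x)\,\langle x\mp1,y| .
$$

Substitution into Eq. (C1) gives, for every $\rho$,

$$
\frac{\langle x,y|\,[\Lambda(x)-t(x)]\,\rho\rangle}{x^2-\frac14}=(\mathsf H_x\psi)(x,y),
\tag{C4}
$$

and likewise for $y$.

The expression $[\Lambda(u)-t(u)]/v=v(\Lambda_2-t_2)+\Lambda_1-t_1$ is linear in $u^2$. It is fixed by its values at $x^2\neq y^2$, which proves Eq. (17). Subtracting the two versions of Eq. (C4) gives $\mathsf H_x-\mathsf H_y=(x^2-y^2)(\Lambda_2-t_2)$ in this basis. Taking determinants and using Eq. (10) proves Eq. (18).

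## Appendix D: Completeness at the Physical Point

Let $u_*=j-\frac12+i\delta$ and $F_0(u)=\prod_{n=0}^{2j-1}[u^2-(u_*-n)^2]$. At the physical point, Eq. (14) gives

$$
F=GF_0^2,\qquad h(u)F_0(u-1)=G(u)F_0(u).
\tag{D1}
$$

### 1. Sufficiency

Suppose that Eq. (19) holds. Keep $Q$, $\Lambda_1$ and $\Lambda_2$ fixed, and move $\theta,\theta'$ to nearby generic values. Let $Z$ be the remainder of $\mathsf HQ$ modulo $F$. It tends to zero at the physical point.

Since $\langle x,y|\rho_Q\rangle=Q(x)Q(y)$, Eq. (C4) and linear interpolation give

$$
\frac{\langle x,y|[\Lambda(u)-t(u)]\rho_Q\rangle}{v}
=\frac{(u^2-y^2)Z(x)Q(y)-(u^2-x^2)Q(x)Z(y)}{x^2-y^2}.
$$

The right side is a polynomial in $x^2+y^2$ and $x^2y^2$, with coefficients linear in $Z$. These two quantities are the eigenvalues of $\mathcal B_1$ and $\mathcal B_2$, defined by $\mathcal B(u)=u^4-\mathcal B_1u^2+\mathcal B_2$. Hence $[\Lambda-t]\rho_Q/v$ equals the same polynomial in $\mathcal B_1,\mathcal B_2$, applied to $\rho_0$. This identity no longer refers to the separated basis. Its limit at the physical point is $t(u)\rho_Q=\Lambda(u)\rho_Q$.

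It remains to show that $\rho_Q\neq0$. By Eq. (C3),

$$
\langle-j|\rho_Q|j\rangle=Q(u_*+1)\,Q(u_*).
$$

Both $F(u_*+1)$ and $p(-u_*-1)$ vanish, so Eq. (19) implies

$$
\Lambda(u_*+1)Q(u_*+1)=g^2p(u_*+1)Q(u_*)\neq0 .
$$

The matrix element is therefore nonzero.

### 2. Necessity

For generic parameters, an even polynomial modulo $F$ is determined by its values on the two chains. The operator $\mathsf H$ preserves multiples of $F$ and acts on the $2d$-dimensional quotient as $\mathsf H_x\oplus\mathsf H_y$. For a joint eigenvalue, both blocks are singular.

In the basis $1,u^2,\dots,u^{4d-2}$, the matrix of $\mathsf H$ depends polynomially on all parameters. The joint eigenvalues of the commuting matrices $t_1,t_2$ vary continuously. At the physical point, every joint eigenvalue therefore gives a kernel $\mathcal N$, modulo $F$, with

$$
\dim\mathcal N\ge2 .
\tag{D2}
$$

We show that if every $Q\in\mathcal N$ vanishes at $u_*$, then $\ell=0$.

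**A divisibility rule.** Write $h(-u)=\prod_{s=1}^4(u+e_s)$. Then $\mathsf H$ is multiplication by an even polynomial minus $2g^2\mathsf W$, where

$$
(\mathsf WQ)(u)=\frac{h(-u)}{2u(2u+1)}\big[Q(u+1)-Q(u)\big]+(u\to-u)
$$

is the Wilson difference operator [22]. The polynomials $\phi_n=\prod_{i=0}^{n-1}[u^2-(e_1+i)^2]$ obey

$$
\phi_n(u+1)-\phi_n(u)=n(2u+1)\,\frac{u+e_1+n-1}{u+e_1}\,\phi_{n-1}(u),
$$

and hence

$$
\mathsf W\phi_n=n\Big(n-1+\sum_se_s\Big)\phi_n+b_n\phi_{n-1},\qquad
b_n=n\prod_{s=2}^4(e_1+e_s+n-1).
$$

If $Q=Q_n\phi_n+Q_{n+1}\phi_{n+1}+\cdots$, then $\mathsf HQ\equiv-2g^2b_nQ_n\phi_{n-1}$ modulo $\phi_n$. Thus

$$
b_n\neq0,\quad\phi_n\mid Q,\quad\phi_n\mid\mathsf HQ\quad\Longrightarrow\quad\phi_{n+1}\mid Q .
\tag{D3}
$$

**First application.** The four $e_s$ are $-j\pm\frac12\pm i\delta$. Choosing $e_1=-u_*$ gives $\phi_{2j}=F_0$ and

$$
b_n=n(n-2j)(n-2j-1)(n-2j-1-2i\delta),
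$$

which is nonzero for $1\le n<2j$. If every $Q\in\mathcal N$ vanishes at $u_*$, Eq. (D3) shows that each has the form $Q=F_0\widetilde Q$.

By Eq. (D1), $\mathsf H(F_0\widetilde Q)=F_0\widetilde{\mathsf H}\widetilde Q$, where $\widetilde{\mathsf H}$ is Eq. (15) with $h$ replaced by $G$. The polynomials $\widetilde Q$ form a space of dimension at least two modulo $GF_0$, and $GF_0$ divides $\widetilde{\mathsf H}\widetilde Q$. Because $G$ is even, the hopping part of $v\widetilde{\mathsf H}\widetilde Q$ is a multiple of $G$. Hence $G$ divides $\Lambda\widetilde Q$.

**Second application.** Suppose that $G$ does not divide $\Lambda$. Then all the $\widetilde Q$ vanish at one common root of $G$. Since $G$ and $F_0$ are even in $\delta$, we may take this root to be $j+\frac12+i\delta$.

For $\widetilde{\mathsf H}$, the four $e_s$ are $\pm(j+\frac12)\pm i\delta$. Choosing $e_1=-j-\frac12-i\delta$ gives $\phi_{2j+2}=GF_0$ and

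$$
b_n=n(n-1)(n-1-2i\delta)(n-2j-2),
$$

which is nonzero for $2\le n\le2j+1$. All the $\widetilde Q$ are divisible by $\phi_1$, so some nonzero combination is divisible by $\phi_2$. By Eq. (D3), that combination is divisible by $GF_0$, a contradiction.

Therefore $G$ divides $\Lambda$. As $G$ is quadratic in $v$ and nonzero at $v=0$, Eq. (13) forces $\ell=\mu=0$. This proves necessity.

### 3. Bethe form

By Eq. (D2), $\mathcal N$ contains a monic $Q$ of degree at most $4j$ in $u^2$. The operator $\mathsf H$ raises this degree by exactly two, with leading coefficient $-2$, while $F$ has degree $4j+2$. Hence $Q$ has degree $4j$ and $\mathsf HQ=-2F$. Evaluating $v\mathsf HQ=-2vF$ at the roots of $Q$, and comparing coefficients of $v^{4j+2}$, gives Eq. (21).

## Appendix E: Large-Spin Asymptotics

We embed operator space in $L^2(S^2)$ by $T^k_q\mapsto Y_{kq}$. Let $\Pi_n$ project onto ranks $k\le n$, let $\|\cdot\|_1$ be the Sobolev $H^1$ norm, and put $\kappa=\sqrt{1-r^2}$.

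By Eq. (A2), $\{J_\alpha,\cdot\,\}/d$ has the matrix elements of multiplication by $n_\alpha$, except for a factor $\sqrt{1-k^2/d^2}$ between ranks $k-1$ and $k$. We set this factor to zero for $k\ge d$. It always differs from one by at most $\min(1,k^2/d^2)$.

### 1. Limiting operators

Introduce the rotation fields $R_\alpha=-i\mathcal K_\alpha$ and the conformal fields $N_\alpha=\nabla n_\alpha\cdot\nabla$. They obey $\sum R_\alpha^2=\sum N_\alpha^2=\nabla^2$. All six are anti-Hermitian in the conformally invariant product $(f,f')=\langle f,\mathcal K^2f'\rangle$.

Equations (5) and (A1), together with $[\mathcal K^2,n_z]=2n_z-2N_z$, give for every smooth $f$

$$
\mathcal L^\dagger\Pi_{2j}f=(\mathcal L_0+\mathcal L_1/j)^\dagger f+O(j^{-2})\quad\text{in }L^2 .
\tag{E1}
$$

Here $\mathcal L_i\mathcal K^2=\mathcal K^2V_i$, with

$$
V_0=\Omega(R_x+rN_z),\qquad V_1=\tfrac\Gamma4\big(N_z+R_x^2+R_y^2\big).
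$$

The field $-V_0$ is the mean-field flow. It becomes a rigid rotation [7,8] under the conformal map

$$
\mathbf n'=\frac{(\kappa n_x,\ n_y-r,\ \kappa n_z)}{1-rn_y}.
$$

Direct differentiation gives

$$
\begin{gathered}
V_0=\Omega\kappa R_x',\qquad \kappa R_x=R_x'-rN_z',\qquad R_y=R_y',\qquad\kappa N_z=N_z'-rR_x',\\
w\nabla^2=(\kappa^2+r^2s^2)\nabla'^2,\qquad s=n_x' .
\end{gathered}
\tag{E2}
$$

The equation $-w\nabla^2f=Ef$ therefore separates into Eq. (23) and $R_x'f=-iqf$. Its nonconstant solutions $f_{kq}$ are smooth and can be chosen orthonormal in $(\cdot,\cdot)$.

On functions of zero mean, $C_\infty=\mathcal K^2w$ is self-adjoint with weight $w$ and has a compact inverse. Its eigenfunctions are $\mathcal K^2f_{kq}$, with eigenvalues $E_{kq}$.

### 2. Convergence of the conserved superoperator

Let $\mathcal J_j$ equal $\mathcal J/g^2$ on ranks $k\le2j$ and the identity on higher ranks. Since $\|J_\pm\|/g\le d/2g\to r<1$, both $\mathcal J_j$ and its inverse are uniformly bounded for large $j$.

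Left multiplication by $A/g$ equals $i+(\{J_-,\cdot\,\}+\mathcal K_-)/2g$. It differs from multiplication by $i+r(n_x-in_y)$ by a banded matrix with entries $O((k+1)/j)$. The same estimate holds for right multiplication by $A^\dagger/g$ and the conjugate function. Hence

$$
\|(\mathcal J_j-w)f\|\le\text{const}\cdot\|f\|_1/j .
$$

On functions of zero mean, the inverse of $C_j=\mathcal K^2\mathcal J_j$ is $\rho\mapsto\mathcal J_j^{-1}(\mathcal K^{-2}\rho+\beta)$, where the constant $\beta$ makes the mean vanish. Using $\mathcal J_j^{-1}-w^{-1}=\mathcal J_j^{-1}(w-\mathcal J_j)w^{-1}$ and $\int w^{-1}>0$, we obtain

$$
\|C_j^{-1}-C_\infty^{-1}\|=O(1/j).
\tag{E3}
$$

Fix an eigenvalue $E$ of $C_\infty$. By Eq. (E3), the Riesz projector of $C_j$ for a small circle around $E$ converges in norm at rate $O(1/j)$ [23]. Its range $\mathcal E_j$ lies within $k\le2j$, because the higher ranks only contribute eigenvalues above $d^2$. By Eq. (4), $\mathcal E_j$ is invariant under $\mathcal L$.

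### 3. Eigenvalues

Let $f_a$ run over the $f_{kq}$ with $E_{kq}=E$. Their labels $q_a$ are distinct, since Eq. (23) has simple eigenvalues at fixed $q$. Choose the basis $\rho_b=\mathcal K^2f_b+O(1/j)$ of $\mathcal E_j$ that satisfies $\langle f_a,\rho_b\rangle=\delta_{ab}$. By Eq. (E1), the matrix of $\mathcal L$ on $\mathcal E_j$ is

$$
\langle f_a,\mathcal L\rho_b\rangle=-i\Omega\kappa q_a\delta_{ab}+\frac1j(f_a,V_1f_b)+O(j^{-2}).
$$

This matrix has fixed size and a nondegenerate leading term. With $f=f_{kq}$, its eigenvalues are

$$
\lambda_{kq}=-i\Omega\kappa q+(f,V_1f)/j+O(j^{-2}).
\tag{E4}
$$

Write $\overline O=(f,Of)$. The field $N_z'$ changes $q$ by $\pm1$, so Eq. (E2) gives $\overline{N_z}=iqr/\kappa$ and

$$
\overline{R_x^2+R_y^2}=\kappa^{-2}\big(-q^2+r^2\,\overline{N_z'^2}\,\big)+\overline{R_y'^2}.
$$

Rotational symmetry about the $x'$ axis, and the identity $N_x'^2+R_x'^2=(1-s^2)\nabla'^2$, imply

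$$
\overline{R_y'^2}=\tfrac12\big(\overline{\nabla'^2}+q^2\big),\qquad
\overline{N_z'^2}=\tfrac12\,\overline{\nabla'^2-N_x'^2}=\tfrac12\big(\overline{s^2\nabla'^2}-q^2\big).
$$

Since $(\kappa^2+r^2s^2)\nabla'^2f=-Ef$, these combine to

$$
\overline{R_x^2+R_y^2}=-\frac{E+(1+2r^2)q^2}{2\kappa^2}.
$$

Inserting both averages into Eq. (E4) proves Eq. (24).

### 4. Absence of other slow modes

Let $\rho$ be a traceless joint eigenoperator with $\operatorname{Re}\lambda\ge-\eta/j$, normalized by $\sum|a_{k,q}|^2/k(k+1)=1$. By Eq. (6), the mean of $k$ under $\pi_{k,q}$ is at most $4\eta/\Gamma$. At least half the weight therefore lies at $k\le k_0=\lceil8\eta/\Gamma\rceil$. This gives $\|\Pi_{k_0}\rho\|\ge1$, while the normalization gives $\|\Pi_{k_0+2}\rho\|\le k_0+3$.

The superoperator $\mathcal J$ changes the rank by at most two. Projecting $\mathcal C\rho=\mu\rho$ onto $k\le k_0$ thus yields

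$$
|\mu|/g^2\le k_0(k_0+1)(k_0+3)\,\|\mathcal J_j\| ,
$$

which is bounded independently of $j$. By Eq. (E3), $\mu/g^2$ then lies near one of finitely many $E_{kq}$ for large $j$. The whole joint generalized eigenspace lies in the corresponding $\mathcal E_j$, where the eigenvalues are given by Eq. (E4). This proves the converse statement in Sec. V.
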